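\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\BB}{\mathbb B}
\newcommand{\BC}{\mathbb C}
\newcommand{\BK}{\mathbb K}
\newcommand{\BP}{\mathbb P}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\CE}{\mathcal E}
\newcommand{\CL}{\mathcal L}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CU}{\mathcal U}
\newcommand{\fF}{\mathfrak F}
\newcommand{\LG}{\mathrm{LG}}
\newcommand{\CY}{\mathrm{CY}}
\newcommand{\Od}{\mathrm{Od}}
\newcommand{\TL}{\widetilde{\mathrm{LG}}{}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\pt}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\bigskip\centerline{\bf #1}\bigskip}

\begin{document}

\title[LG/CY correspondence beyond weight zero]
{The Landau-Ginzburg/Calabi-Yau Correspondence beyond Conformal Weight Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the cohomology of the chiral de Rham complex of a Calabi-Yau hypersurface in a projective space with the vertex algebra of the Landau-Ginzburg orbifold. For a generic cubic curve or quartic surface the two are isomorphic as vertex algebras. In higher dimension they agree, for a generic equation, in the lowest and the highest cohomological degree, and they differ, for every equation, in each degree in between.
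\end{abstract}

\maketitle

\sect{Introduction}

Let $f\in\BC[x_0,\dots,x_{N-1}]$, $N\ge3$, be a form of degree $N$ that defines a smooth hypersurface $\fF\subset\BP^{N-1}$, and put $d=N-2$. Two vertex algebras are attached to $f$: the cohomology of the chiral de Rham complex [MSV] of $\fF$, and the Landau-Ginzburg orbifold with potential $f$. Gorbounov and Malikov [GM] connected them by a spectral sequence. This paper decides, for each $N$, whether they are isomorphic for generic $f$.

{\it Preparations.} Let $\TL^{(j)}$ be the $\BZ_N$-invariant part of the $j$-th twisted sector of $\Omega^{ch}(\BC^N)$; the definitions are recalled in sect.~3. The space $\TL^{<N}=\bigoplus_{j=0}^{N-1}\TL^{(j)}$ has two differentials. The first, $d_f=df(z)_{(0)}$, preserves each sector. The second, $D$, maps each sector to the next one and kills the last. They are called $d_{LG}$ and $D_{orb}$ in [GM]. Set
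$$
\CY_f=H^*(\fF,\Omega^{ch}_{\fF}),\qquad \LG_f=H(\TL^{<N},d_f).
$$
Both are vertex algebras with an $N=2$ superconformal structure, or $N2$-structure for short. Both are graded by cohomological degree $q$, conformal weight $w$ and charge $p$. We write $q$ as a superscript and $w$ as a subscript.

Theorem 1 of [GM] gives a spectral sequence converging to $\CY_f$ whose first term is, up to a filtration, the $D$-cohomology of $\TL^{<N}$. It shows that $\CY_f$ and $\LG_f$ agree in weight zero and have the same Euler characteristics. It does not compare the individual cohomology groups in positive weight.

Call $f$ {\it generic} if its coefficients are algebraically independent over $\BQ$.

\pt{Theorem 1.} {\it
(i) Let $f$ be generic. Then $\LG^q_f=0$ unless $0\le q\le d$. The vertex algebras $\LG^0_f$ and $\CY^0_f$ are both isomorphic to Odake's algebra $\Od_d$, and $\LG^d_f\cong\CY^d_f$ as modules over it.

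(ii) Let $f$ be generic and $N=3$ or $4$. Then there is an isomorphism of vertex algebras
$$
\LG_f\cong\CY_f
$$
that preserves the cohomological degree and the $N2$-structure.

(iii) Let $N\ge5$. Then for every $f$ and every $q$ with $0<q<d$,
$$
\dim(\LG_f^q)_1\ \ge\ \dim(\CY_f^q)_1+2N(N-1).
$$

(iv) If $f$ is a sum of two forms in disjoint non-empty sets of variables, then $\LG^0_f$ and $\CY^0_f$ have different graded dimensions.}

\medskip

Thus for generic $f$ the correspondence holds in a degree $0\le q\le d$ if and only if $N\le4$, or $q=0$, or $q=d$. One might hope to repair it in the remaining cases by switching on $D$. This works in a range, but not everywhere.

\pt{Theorem 2.} {\it Let $\mathrm T_f=H(\TL^{<N},d_f+D)$.

(i) For every $f$ one has $(\mathrm T_f^q)_w\cong(\CY_f^q)_w$ whenever $q+w<d$.

(ii) If $N\le4$ and $f$ is generic, then $\mathrm T_f$ and $\CY_f$ have the same graded dimensions. If $N\ge5$, this is so for no $f$.}

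\medskip

{\it Remarks.} (i) Together with Poincar\'e duality, Theorem 2(i) computes all of $(\CY_f)_w$ for $2w<d$.

(ii) The isomorphism in Theorem 1(ii) comes from a uniqueness argument, and for $N=4$ we do not claim that it is canonical. We also do not determine exactly which cubics and quartics are exceptional.

\medskip

{\it Earlier work.} The comparison in weight zero was extended to weighted hypersurfaces by Chiodo and Ruan [CR], and that of elliptic genera to other phases by Libgober [Lib]. The product on $\LG_f$ that we use is Borisov's [B1, B2]. His algebras form a family with $\LG_f$ at one end and $\CY_f$ as a limit at the other. Borisov and Kaufmann [BK] remark that this family jumps at the first end and that its flatness at the second is not known.

In physics, the massless states of the two theories were compared in [KW] and [AMP], and the extra currents behind Theorem 1(iv) are familiar from there. On the geometric side, $\CY^0_f$ was computed by Linshaw and Song [LS], and for K3 surfaces the whole cohomology was described as a module by Song [S] and Wendland [W]. We know of no earlier computation of $\LG^0_f$ for generic $f$ with $N\ge4$.

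\medskip

{\it Sketch of proof.} The main difficulty is to bound $\LG_f$ from above. We do not use $\fF$ for this. Instead we let $f$ tend to $x_0x_1\cdots x_{N-1}$. In a suitable lattice model the orbifold complex then degenerates to Borisov's complex for a smooth {\it mirror} manifold. Degenerations of this kind appear in [B1, MS2, BK]. The complex has infinite rank, but we show that its cohomology is semicontinuous. The theorem of Linshaw and Song, applied to the mirror, now determines $\LG^0_f$, and a duality determines $\LG^d_f$. For $N=4$ one degree remains, and it is controlled by the $N=4$ superconformal algebra. The negative statements for $N\ge5$ come from explicit weight one classes in the twisted sectors $2,\dots,N-3$ on which $D$ does not vanish.

\sect{1. Vertex algebras with spectral flow}

This section contains the representation theory that we need. The results used later are 1.5, 1.6 and 1.8.

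\pt{1.1. Conventions.} Vertex algebras are superalgebras. An $N2$-structure consists of fields $G,Q,J,L$ as in [GM, 1.10]. The weight $w$ and the charge $p$ are the eigenvalues of $L_{(1)}$ and $J_{(0)}$. Thus $(w,p)=(2,1)$ for $G$ and $(1,-1)$ for $Q$, and
$$
[Q_{(0)},G_{(0)}]=L_{(0)},\quad [Q_{(0)},G_{(1)}]=L_{(1)},\quad [Q_{(1)},G_{(0)}]=L_{(1)}-J_{(0)}.
\eqno(1.1.1)
$$
The number $h=w-p/2$ is the Neveu-Schwarz weight. We denote a homogeneous component by $V_{w,p}$ or by $V[h,p]$, and put $\ch V=\sum\dim V[h,p]\,t^hy^p$. Characters are compared coefficientwise. Let $\CU$ be the enveloping algebra of the $N2$ Lie superalgebra.

\pt{1.2. Definition.} A {\it vertex algebra with flow} of dimension $d\ge1$ is a non-zero vertex algebra $V=\bigoplus_{q\in\BZ}V^q$, whose products add degrees, together with

(a) an $N2$-structure of central charge $3d$ in $V^0$ such that $L$ is a conformal vector of $V$;

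(b) a homomorphism to $V^0$ from the lattice algebra of $\BZ\nu$, $(\nu,\nu)=d$, which sends $\nu$ to $J$.

We require that $V^q=\bigoplus V^q_{w,p}$ with $w\in\BZ_{\ge0}$, $p\in\BZ$, and that $V^q_{w,p}$ be finite dimensional of parity $p+q$.

\pt{1.3. The flow.} Let $\CM$ be a $V^0$-module graded by $w\in\BZ_{\ge0}$ and $p\in\BZ$. Since $\CM$ is a module over the lattice algebra, there is an invertible operator $\sigma$ on $\CM$, commuting with $J_{(n)}$ for $n\neq0$, such that
$$
e^{k\nu}(z)=\sigma^k\exp\Big(k\sum_{n<0}\frac{J_{(n)}}{-n}z^{-n}\Big)\exp\Big(k\sum_{n>0}\frac{J_{(n)}}{-n}z^{-n}\Big)z^{kJ_{(0)}},
\eqno(1.3.1)
$$
see [D]. We have $[J_{(n)},G(z)]=z^nG(z)$ and $[J_{(n)},Q(z)]=-z^nQ(z)$. Substituting (1.3.1) into the locality relations of $e^\nu$ with $G$ and $Q$ gives
$$
G(z)\sigma=(-1)^{d+1}z\,\sigma G(z),\qquad Q(z)\sigma=(-1)^{d+1}z^{-1}\sigma Q(z).
\eqno(1.3.2)
$$
So $\sigma$ implements the spectral flow; cf.\ [GM, 1.12] and [Bo]. It changes the gradings by
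$$
(w,p)\mapsto(w+p+d,\,p+d),\qquad [h,p]\mapsto[h+p+d/2,\,p+d].
\eqno(1.3.3)
$$
Under the $N2$ fields and $e^{\pm\nu}(z)$, a vector $v$ generates the subspace $\sum_k\sigma^k\CU v$.

\pt{1.4. Odake's algebra} [O]. Consider the free fields $x_i'$, $\partial_{x_i}$, $dx_i$, $\partial_{dx_i}$, $1\le i\le d$, with the $N2$-structure generated by $G=\sum dx_i\partial_{x_i}$ and $Q=\sum x_i'\partial_{dx_i}$. Then $\Od_d$ is the subalgebra generated by $G$, $Q$ and
$$
e^{\nu}=dx_1\cdots dx_d,\qquad e^{-\nu}=\pm\partial_{dx_1}\cdots\partial_{dx_d}.
$$
Its character is invariant under $p\mapsto-p$, and its $h=0$ part is $\BC\mathbf 1$. It consists of $SL_d$-invariants. Hence for $d\ge2$ it has no vectors with $h=1/2$, and $\Od_d[1,0]=\BC J$.

Let $I$ be the irreducible vacuum $N2$-module of central charge $3d$, and let $I_k$ be its $k$-th spectral flow transform. In any quotient of the universal vacuum module, the Poincar\'e-Birkhoff-Witt theorem gives
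$$
h\ge p^2/2+|p|.
\eqno(1.4.1)
$$
But $I_k$ contains a vector with $[h,p]=[k^2d/2,kd]$. So for $k\ne0$ it is not a subquotient of the universal vacuum module, and the $I_k$ are pairwise non-isomorphic. The free field algebra is a unitary $N2$-module, so $\CU\mathbf 1\cong I$ in $\Od_d$. Therefore $\Od_d=\bigoplus_{k\in\BZ}\sigma^kI$. In particular, $\Od_d$ is simple.

\pt{1.5. Lemma.} {\it Let $V$ be a vertex algebra with flow such that $\ch V^0\le\ch\Od_d$. Then $\CU\mathbf 1\cong I$, $V^0=\bigoplus_k\sigma^k\CU\mathbf 1$, and $V^0\cong\Od_d$ as vertex algebras with flow.}

{\it Proof.} Each $I_k$ is a quotient of $\sigma^k\CU\mathbf 1$. These modules are irreducible and distinct, and their characters add up to $\ch\Od_d$. So $\ch V^0=\ch\Od_d$, and $V^0$ has no other irreducible subquotients. The kernel of $\CU\mathbf 1\to I$ has no vector with $h=0$ and satisfies (1.4.1). It thus has no subquotient $I_k$, and must vanish. This proves the first two assertions.

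By (1.3.2), the map $\sigma^kv\mapsto\sigma^kv$, $v\in I$, from $V^0$ to $\Od_d$ commutes with $G(z)$ and $Q(z)$. By (1.3.1) it commutes with $e^{\pm\nu}(z)$. It fixes the vacuum, and these fields generate both algebras. \qed

\pt{1.6. Self-duality.} Call a vertex algebra with flow {\it self-dual} if

(D1) $\dim V^q_{w,p}=\dim V^{d-q}_{w,-d-p}$ for all $q,w,p$;

(D2) the ideal generated by any non-zero $a\in V^q$ has non-zero intersection with $V^d$.

\noindent By (1.3.3), condition (D1) is equivalent to $\dim V^q[h,p]=\dim V^{d-q}[h,-p]$.

\medskip\noindent{\bf Lemma.} {\it Let $V$ be self-dual with $V^0=\Od_d$, and let $u$ span the line $V^d[0,0]$. If $d=1$, assume that $G_{(0)}u=Q_{(0)}u=0$. Then $a\mapsto a_{(-1)}u$ is an isomorphism of $V^0$-modules $V^0\to V^d$, of parity $d$.}

{\it Proof.} For $d\ge2$ the vectors $G_{(0)}u$ and $Q_{(0)}u$ vanish because they have $h=1/2$. By (1.1.1), $u$ is killed by the translation operator, so it is central and our map is a module homomorphism. It is injective because $\Od_d$ is simple, and surjective by (D1). \qed

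\medskip

The algebra $\Od_2$ is the small $N=4$ superconformal algebra of central charge $6$. The irreducible modules in the next lemma are massive and massless modules of Eguchi and Taormina [ET], but we may not assume unitarity.

\pt{1.7. Lemma.} {\it Let $\CM=\bigoplus\CM_{w,p}$, $w\in\BZ_{\ge0}$, $p\in\BZ$, be an $\Od_2$-module such that $\CM_{w,p}$ is finite dimensional of parity $p+1$ and $\CM[0,0]=0$. Then $\CM$ is completely reducible and is determined up to isomorphism by its character.}

{\it Proof.} The condition $w\ge0$, applied to $v$ and $\sigma^{-1}v$, gives $h\ge|p|/2$. So $h>0$ on $\CM$, and the eigenspaces of $h$ are finite dimensional. The hypotheses pass to submodules, to finite direct sums, and to the contragredient module $\CM'$ with respect to $h$.

Let $v\in\CM[h,p]$ be non-zero, with $h$ minimal. We claim that
$$
\text{either } p=0, \text{ or } p=\pm1 \text{ and } h=1/2;\qquad \Od_2v\ \text{ is irreducible}.
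\eqno(1.7.1)
$$
The vectors $\sigma^{\pm1}v$ have weight $h\pm p+1$, so $|p|\le1$. The vector $v$ is an $N2$ highest weight vector. Put
$$
\Theta=\prod_{n\ge1}\frac{(1+yt^{n-1/2})(1+y^{-1}t^{n-1/2})}{(1-t^n)^2}.
$$

Suppose $p=0$. At central charge $6$ and charge $0$, the factors of the $N2$ determinant [BFK, KaW] are
$$
2h+\tfrac14\big((r+2s)^2-1\big),\ \ r,s\ge1,\qquad 2h+k^2-\tfrac14,\ \ k\in\tfrac12+\BZ.
$$
All are positive, so $\CU v$ is an irreducible Verma module. By (1.3.3),
$$
\ch\sigma^k\CU v=y^kt^{h+k^2/2}\,\Theta.
\eqno(1.7.2)
$$
These irreducible $N2$-modules are distinct and are permuted transitively by $\sigma$. Hence their sum $\Od_2v$ is irreducible.

Suppose $p=\pm1$. Replacing $v$ by $\sigma v$ if necessary, assume $p=1$. The vector $\sigma^{-1}G_{(0)}v$ has weight $h-1/2$, so $G_{(0)}v=0$. Also $Q_{(1)}v=0$, and (1.1.1) gives $h=1/2$. This proves the first half of (1.7.1). Moreover,
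$$
\ch\CU v\le\frac{yt^{1/2}}{1+yt^{1/2}}\,\Theta.
\eqno(1.7.3)
$$
The right side has no term $t^{1/2-k+k^2}y^{1-2k}$ with $k\ne0$. By (1.3.3), this means that $(\Od_2v)[1/2,1]=\BC v$. So a proper submodule of $\Od_2v$ has no vectors with $h=1/2$. If it is non-zero, its vectors of minimal weight have charge $0$, and it contains an irreducible Verma module. The latter is a subquotient of some $\sigma^k\CU v$. Then $\CU v$ has a subquotient with character of the form $y^bt^a\Theta$, by (1.7.2). At $y=1$, (1.7.3) gives $t^a\le t^{1/2}/(1+t^{1/2})$ for $0<t<1$. This fails as $t\to1$, and (1.7.1) is proved.

Let $h$ still be minimal, and let $\CM_1\subset\CM$ and $\mathcal N\subset\CM'$ be generated by the vectors of weight $h$. By (1.7.1) both are finite sums of irreducible modules of minimal weight $h$. The same then holds for $\CM/\mathcal N^\perp$, while $\mathcal N^\perp$ has no vectors of weight $h$. Hence $\CM=\CM_1\oplus\mathcal N^\perp$. Complete reducibility follows by induction on the weight.

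Finally, take two irreducible modules with the same minimal weight. They contain vectors $v_1,v_2$ of that weight with the same charge. By (1.7.1), $(v_1,v_2)$ generates an irreducible submodule of the direct sum, so the two modules are isomorphic. The multiplicities in $\CM$ can therefore be read off from $\ch\CM$, one weight after another. \qed

\pt{1.8. Proposition.} {\it Let $V$ and $\tilde V$ be self-dual vertex algebras with flow of dimension $2$, concentrated in degrees $0,1,2$. Suppose that $V^0\cong\tilde V^0\cong\Od_2$, that $\ch V^1=\ch\tilde V^1$, and that $V^1[0,0]=0$. Then $V\cong\tilde V$.}

{\it Proof.} By 1.6 and 1.7 we may identify $V$ and $\tilde V$ as graded $\Od_2$-modules. By skew-symmetry, all products then agree except perhaps $V^1\times V^1\to V^2$.

Let $\lambda$ be a non-zero functional on the line $V^2_{0,-2}=\BC e^{-\nu}_{(-1)}u$, extended by zero to the other components. By (1.3.3) and 1.4, the space $V^2_{1,-2}$ is also a line. It is spanned by $L_{(0)}e^{-\nu}_{(-1)}u$, which is killed by $L_{(2)}$. So $\lambda$ vanishes on $L_{(2)}V_1$. By Li's theorem [Li] (see [Sch] for superalgebras), such a functional equals $(\mathbf 1,\cdot)$ for a unique bilinear form with
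$$
(Y(a,z)b,c)=(-1)^{|a||b|}\big(b,\,Y(e^{zL_{(2)}}(-z^{-2})^{L_{(1)}}a,z^{-1})c\big),
\eqno(1.8.1)
$$
and this form is supersymmetric. It pairs $V^q_w$ with $V^{2-q}_w$. Its radical is a graded ideal which does not contain the irreducible module $V^2$, and so is zero by (D2).

The same construction applies to $\tilde V$. The two forms agree on $V^0\times V^2$. On $V^1$ they differ by a self-adjoint module automorphism $B$. Choose a germ of the square root at each eigenvalue of $B$. The resulting operator $\sqrt B$ is a polynomial in $B$ on any finite sum of homogeneous components, so it is a self-adjoint module automorphism too. Changing our identification by $\sqrt B$, we make the two forms equal.

Now take $a,b\in V^1$ and $c\in V^0$ in (1.8.1). The right side is the same for $V$ and $\tilde V$. Hence so is $Y(a,z)b$. \qed

\sect{2. Chiral polyvector fields over Calabi-Yau manifolds}

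\noindent{\bf 2.1.} Let $X$ be a connected projective manifold of dimension $d$ with a nowhere vanishing holomorphic volume form, and put $\CY(X)=H^*(X,\Omega^{ch}_X)$. This may be computed in the analytic topology [MS1]. In charts where the volume form is standard, the generators of $\Od_d$ glue to global sections; see [MSV, LS]. So $\CY(X)$ is a vertex algebra with flow. Its weight grading is that of chiral polyvector fields [GM, 2.3.3]. We use two theorems about it.

\pt{2.2. Theorem.} {\it (i)} [MS1] {\it The algebra $\CY(X)$ is self-dual.

(ii)} [LS] {\it If $X$ has holonomy $SU(d)$, then $\CY^0(X)\cong\Od_d$.}

\medskip

For (i), [MS1, 1.1, 1.2] provides a non-degenerate contravariant form. In our notation it pairs $\CY^q(X)[h,p]$ with $\sigma\,\CY^{d-q}(X)[h,-p]$, which is (D1). If $a$ pairs non-trivially with $b=b_{(-1)}\mathbf 1$, then by contravariance an element of the ideal generated by $a$ pairs non-trivially with $\mathbf 1$. This is (D2).

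If $d=1$, a flat coordinate gives directly
$$
\CY(X)\cong\Od_1\otimes H^*(X,\CO_X).
\eqno(2.2.1)
$$

\pt{2.3. Corollary.} {\it Let $X$ be as in 2.1, and suppose there is a dominant rational map to $X$ from a smooth hypersurface in $\BP^{d+1}$. Then $\CY^0(X)\cong\Od_d$. In particular, $\CY^0_f\cong\Od_d$.}

{\it Proof.} By (2.2.1) we may assume $d\ge2$. Resolve the indeterminacy of the map. The source is simply connected and has no holomorphic $k$-forms for $0<k<d$. It therefore dominates every connected finite \'etale cover of $X$, and these covers have no such forms either. By the decomposition theorem [Be], one of them has holonomy $SU(d)$. Since $X$ has a volume form, its holonomy is also $SU(d)$. \qed

\sect{3. The lattice realization of the Landau-Ginzburg orbifold}

In 3.1--3.3 we recall constructions of [B1] and [GM]. Proposition 3.4 is a form of Borisov's Key Lemma [B1, B2]. We prove it because we need it for every smooth $\fF$.

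We shall often use the following fact. For a double complex $(E,\partial_1,\partial_2)$, totalized by direct sums,
$$
\begin{gathered}
\text{if the $\partial_1$-degree is bounded below, then the spectral sequence}\\
\text{that begins with $H(E,\partial_1)$ converges to $H(E,\partial_1+\partial_2)$.}
\end{gathered}
\eqno(3.0.1)
$$
Indeed, in each total degree the filtration by $\partial_2$-degree is exhaustive and reaches zero.

\pt{3.1. Borisov's algebra.} Let $X_i$ and $X_i^*$, $0\le i\le N-1$, be dual bases. Put
$$
\delta=\sum X_i,\qquad \delta^*=\frac1N\sum X_i^*,\qquad M^*_0=\sum\BZ X_i^*,
$$
$$
M=\Big\{m\in\sum\BZ X_i:\ (\delta^*,m)\in\BZ\Big\},\qquad M^*=M_0^*+\BZ\delta^*.
$$
(In [GM], $\delta^*$ is called $X^*_{orb}$.) Let $K\subset M$ be the set of vectors with all $m_i\ge0$. Its subset $\Delta=\{m\in K:(\delta^*,m)=1\}$ consists of the exponents of the monomials of degree $N$.

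Let $\BB$ be the tensor product of the lattice algebra of $M\oplus M^*$ and the free fermions $\tilde X_i,\tilde X_i^*$, as in [GM, 3.1]. For $P\subset M$ and $P^*\subset M^*$, let $\BB[P,P^*]$ be the sum of the Fock spaces over the vectors $e^{m+n}$ with $m\in P$, $n\in P^*$.

The algebra $\BB$ has the $N2$-structure of [GM, Lemma 4.10.1]:
$$
G=\sum X_i^*\tilde X_i-\tilde\delta',\qquad Q=\sum X_i\tilde X_i^*-(\tilde\delta^*)',\qquad J=\sum:\!\tilde X_i\tilde X_i^*\!:+\,\delta-\delta^*.
$$
Here $(w,p)=(1,1)$ for $\tilde X_i$ and $(0,-1)$ for $\tilde X_i^*$. The oscillators have degree zero, and for $e^{m+n}$
$$
q=(\delta,n)+(\delta^*,m),\qquad w=(m,n)+(\delta,n),\qquad p=(\delta,n)-(\delta^*,m).
\eqno(3.1.1)
$$
Bosonize the fermions by $\tilde X_i=e^{\chi_i}$, $\tilde X^*_i=e^{-\chi_i}$. Then $J$ is the lattice vector $\nu=\sum\chi_i+\delta-\delta^*$, and $(\nu,\nu)=d$. The vectors $e^{k\nu}$ have degree $0$. Formulas (1.3.1--3) hold on $\BB$, with $\sigma$ the multiplication by $e^\nu$.

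\pt{3.2. The differentials.} For $\alpha\in\Delta\cup\{X_0^*,\dots,X_{N-1}^*,\delta^*\}$ let $S_\alpha=(\tilde\alpha e^\alpha)_{(0)}$. These are anticommuting square zero derivations of degree $1$, and they kill the $N2$ fields [B1]. They kill each $e^{k\nu}$, because $\tilde\alpha e^\alpha$ is a combination of exponentials orthogonal to $\nu$. Hence $S_\alpha\sigma=(-1)^d\sigma S_\alpha$. For $f=\sum_{m\in\Delta}f_mx^m$ put
$$
d_f=\sum_{m\in\Delta}f_mS_m,\qquad d_g=\sum_iS_{X_i^*},\qquad D=S_{\delta^*}.
$$

\pt{3.3. The sectors.} Realize $\Omega=\Omega^{ch}(\BC^N)$ by lattice fields as in [GM, 3.3], so that
$$
x_i=e^{X_i},\qquad dx_i=\tilde X_ie^{X_i},\qquad \partial_{dx_i}=\tilde X_i^*e^{-X_i}.
$$
Then $\Omega^{\BZ_N}\subset\BB[M,0]$ is the part of $\Omega$ of integral degree. It contains the $N2$ fields [GM, 5.2.14], and $d_f=df(z)_{(0)}$. For all $j\in\BZ$ set $\TL^{(j)}=\Omega^{\BZ_N}e^{j\delta^*}$.

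Take the tensor product of $N$ copies of Borisov's one-variable resolution ([B1, sect.~6], [GM, Lemma 3.6]), pass to $\BZ_N$-invariants, and shift by $n\in M^*$. This gives a quasi-isomorphism
$$
(\Omega^{\BZ_N}e^n,\,0)\hookrightarrow\Big(\BB\big[M,\ n+\textstyle\sum\BZ_{\ge0}X_i^*\big],\ d_g\Big).
\eqno(3.3.1)
$$
In particular, $\TL^{(j)}$ is the kernel of $d_g$ on $\BB[M,j\delta^*]$. So $\sigma\TL^{(j)}=\TL^{(j-1)}$ and $D\TL^{(j)}\subset\TL^{(j+1)}$.

Let $0<j<N$. By (3.1.1), the vector $(\prod_i\partial_{dx_i})e^{j\delta^*}$ has weight $0$ and degree $j-1$. The space $\Omega e^{j\delta^*}$ is freely generated from it by modes of two kinds. Those of $x_i,dx_i$ have degree $1/N$ and weights in $j/N+\BZ_{\ge0}$. Those of $\partial_{x_i},\partial_{dx_i}$ have degree $-1/N$ and weights in $1-j/N+\BZ_{\ge0}$. Therefore a vector of degree $j-1+r$ in $\TL^{(j)}$ has
$$
w\ge\max\big(rj,\ -r(N-j)\big).
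\eqno(3.3.2)
$$
For $0\le j<N$ all weights in $\TL^{(j)}$ are non-negative, and the components with fixed $q$ and $w$ are finite dimensional.

\pt{3.4. Proposition.} {\it With respect to $d_f+d_g$, the inclusions
$$
\TL^{(j)}\subset\BB[M,\,j\delta^*+M_0^*]\quad(j\in\BZ),\qquad \BB[K,M^*]\subset\BB
$$
are quasi-isomorphisms. The same holds for a smooth hypersurface over any field containing $\BC$.}

{\it Proof.} Let $F(n)$ be the right side of (3.3.1), with differential $d_f+d_g$. By (3.0.1), $\TL^{(j)}\subset F(j\delta^*)$ is a quasi-isomorphism. Cohomology commutes with increasing unions, so it suffices to show that each quotient $F(n-X_i^*)/F(n)$ is acyclic. On this quotient $S_{X_i^*}$ acts as zero.

A power of $x_i$ lies in the Jacobian ideal. So there are homogeneous functions $\xi_k$ of degree $1-N$, regular on $\{x_i\ne0\}$, with $\sum\xi_k\,\partial f/\partial x_k=1$. The element $\xi=\sum\xi_k\partial_{dx_k}$ lies in $\BB[M,0]$. It is killed by $S_{X_k^*}$ for $k\neq i$, and $d_f\xi=\mathbf 1$. Thus $\xi_{(-1)}$ is a contracting homotopy on the quotient.

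For the second inclusion, let $K_a=\{m\in M: m_k\ge a_k\text{ for all }k\}$, where $a\in\sum\BZ X_k$. It suffices to show that each quotient $\BB[K_{a-X_i},M^*]/\BB[K_a,M^*]$ is acyclic. On it the $S_m$ with $m_i>0$ act as zero. The element $\eta=\tilde X_ie^{-X_i^*}$ is killed by the $S_m$ with $m_i=0$, and $d_g\eta=\mathbf 1$. Thus $\eta_{(-1)}$ is a contracting homotopy. \qed

\pt{3.5. The vertex algebra $\LG_f$.} Summing over $0\le j<N$, we obtain
$$
\LG_f\cong H(\BB,d_f+d_g)\cong H(\BB[K,M^*],d_f+d_g).
\eqno(3.5.1)
$$
The middle term is a vertex algebra, and this defines the product on $\LG_f$. The vacuum is non-zero because $1$ is not in the Jacobian ideal. By 3.1--3.3, $\LG_f$ is a vertex algebra with flow of dimension $d$.

It is also graded by the sector $j\in\BZ/N$, and $\sigma$ lowers the sector by one. Let $A=H(\TL^{(0)},d_f)$ be the untwisted sector. Proposition 3.4 gives isomorphisms of graded $A$-modules
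$$
H(\TL^{(j+N)},d_f)\cong H(\TL^{(j)},d_f).
\eqno(3.5.2)
$$

\pt{3.6. Proposition.} {\it The algebra $\LG_f$ is self-dual. Condition (D1) holds sector by sector, with $j$ matched with $-j$.}

{\it Proof.} Let $\Omega'$ be the graded dual of $\Omega$, made into the contragredient module by means of $L$. It is irreducible. The functional dual to $\mathbf 1$ is killed by the weight-lowering modes of all the generators and by the weight-preserving modes of $x_i$ and $\partial_{dx_i}$. These conditions determine a Fock module.

On $\Omega e^{N\delta^*}$ the fields $x_i(z),dx_i(z)$ are multiplied by $z$, and $\partial_{x_i}(z),\partial_{dx_i}(z)$ by $z^{-1}$. Hence the same modes kill the vector
$$
\Big(\prod_i\partial_{dx_i}'\,\partial_{dx_i}\Big)e^{N\delta^*},
$$
for which $(q,w,p)=(d,0,-d)$. So $\Omega'\cong\Omega e^{N\delta^*}$, and the dual of the component $(q,w,p)$ goes to the component $(d-q,w,-d-p)$.

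The vector $df$ is primary of weight one, so up to sign $d_f$ acts on $\Omega'$ as its transpose. Take $\BZ_N$-invariants and cohomology, and use (3.5.2). We obtain an isomorphism of $A$-modules $A'\cong A$ with the same effect on the gradings. This gives (D1) for $A$, and (D2) for $A$ follows as in 2.2.

By (1.3.3), the involution $(w,p)\mapsto(w,-d-p)$ conjugates the flow to its inverse. This gives (D1) for the pair $\sigma^{-j}A$, $\sigma^jA$. Finally, by (1.3.1), any non-zero vector of the $j$-th sector is sent to a non-zero vector of $A$ by some mode of $e^{j\nu}$. Since the product respects the grading by sectors, (D2) follows. \qed

\sect{4. Generic potentials and the mirror manifold}

\noindent{\bf 4.1. The mirror.} The hyperplanes $m_i+m_{i+1}+\dots+m_k\in\BZ$ cut the convex hull of $\Delta$ into unimodular simplices. This triangulation is coherent, since it comes from a hyperplane arrangement. The point $\delta$ is the only interior point in $\Delta$, and it lies at lattice distance one from each facet. So the cones over the boundary simplices form a smooth fan $\Sigma$ in $M/\BZ\delta$. It is projective, being a coherent refinement of the fan over the facets. Choose an integral strictly convex piecewise linear function on $\Sigma$ and pull it back to $\varphi:M\to\BZ$. Then
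$$
\varphi(m)+\varphi(m')\ge\varphi(m+m'),
\eqno(4.1.1)
$$
with equality exactly when $m$ and $m'$ map to a common cone.

Let $\BP_\Sigma$ be the toric variety of $\Sigma$, and let $W$ be the total space of its canonical bundle. The maximal cones of the fan of $W$ are spanned by $\delta$ and the maximal boundary simplices, and their lattice points fill $K$. The function $g=\sum_ie^{X_i^*}$ on $W$ is linear on the fibres. It defines an anticanonical divisor $\check X\subset\BP_\Sigma$.

On each torus orbit the equation of $\check X$ is a non-empty sum of monomials with linearly independent exponents. So $\check X$ is smooth and transversal to the orbits. The substitution $e^{X_i^*}=z_i^N$, $e^{\delta^*}=\prod z_i$ gives a dominant rational map to $\check X$ from the Fermat hypersurface. By Corollary 2.3,
$$
\CY^0(\check X)\cong\Od_d.
\eqno(4.1.2)
$$

Let $\BB^\Sigma$ be the space $\BB[K,M^*]$, on which $S_m$, $m\in\Delta$, is redefined to be zero on $\BB[m',M^*]$ unless $m$ and $m'$ map to a common cone. Fix non-zero numbers $c_m$, $m\in\Delta$, and put $d_c=\sum c_mS_m$. Here is Borisov's theorem, with the roles of the two lattices exchanged.

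\pt{4.2. Theorem} ([B1, sect.~5--7]; see also [BL, Theorem 6.5]).

{\it (i) $H(\BB^\Sigma,d_c)\cong H^*(W,\Omega^{ch}_W)$. The cohomological degree is $(\delta^*,m)$, the torus weight is $n$, and the degree along the fibres is $(\delta,n)$.

(ii) $H^q(\BB^\Sigma,d_c+d_g)[h,p]\cong\CY^q(\check X)[h,-p]$.}

\medskip

Our $g$ is not generic, so we recall where the isomorphisms come from. For each cone $\tau$ of $W$, the complex $\BB[\tau,M^*]$ resolves the sections of $\Omega^{ch}_W$ over the corresponding chart, as in (3.3.1). The \v Cech complex formed from these spaces resolves $\BB^\Sigma$. Both resolutions commute with $d_g=dg(z)_{(0)}$. The cohomology sheaf of $d_g$ is $\Omega^{ch}_{\check X}$, placed in fibre degree zero. This last step needs only the smoothness of $\check X$; see [B1, Theorem 5.6, Proposition 5.8] or [GM, 2.4]. Exchanging the lattices exchanges $G$ and $Q$, so it keeps $h$ and reverses $p$.

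\pt{4.3. Theorem.} {\it If $f$ is generic, then for all $q,h,p$}
$$
\dim\LG_f^q[h,p]\le\dim\CY^q(\check X)[h,-p].
$$

{\it Proof.} Let $R$ be the localization of $\BC[s]$ at $s=0$, and let $\BK=\BC(s)$. Choose the $c_m\neq0$ so that $\sum c_mx^m$ defines a smooth hypersurface. Then
$$
f_s=\sum_{m\in\Delta}c_ms^{\varphi(m)}x^m
$$
defines a smooth hypersurface over $\BK$, because its discriminant is non-zero at $s=1$. Fix $[h,p]$, and let $C$ be this component of
$$
\bigoplus_{m\in K}s^{\varphi(m)}R\otimes\BB[m,M^*].
$$
By (4.1.1), $C$ is a double complex of free $R$-modules with differentials $d_{f_s}$ and $d_g$. Its reduction $C/sC$ is the $[h,p]$-component of $(\BB^\Sigma,d_c,d_g)$. By (3.5.1), $\BK\otimes_RC$ computes $\LG_{f_s}[h,p]$.

We claim that each $H^q(C)$ is finitely generated over $R$. With respect to $d_{f_s}$, the complex $C$ is a direct sum of complexes $C(n)$, $n\in M^*$, graded by $a=(\delta^*,m)\ge0$. Only finitely many $m\in K$ have a given $a$, so every term of $C(n)$ has finite rank. There is an injection
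$$
H^a(C(n))/sH^a(C(n))\hookrightarrow H^a(C(n)/sC(n)).
\eqno(4.3.1)
$$
By Nakayama's lemma, $H^a(C(n))$ vanishes whenever the right side does.

By Theorem 4.2(i), the right side vanishes for $a>N-1$. Its sum over all $n$ with a given $(\delta,n)$ is contained in the cohomology of a component of $\Omega^{ch}_W$ of fixed weight and fixed fibre degree. Such a component has a finite filtration by coherent sheaves on $\BP_\Sigma$, so its cohomology is finite dimensional. Thus for each $q$ only finitely many pairs $(a,n)$ with $a+(\delta,n)=q$ have $H^a(C(n))\ne0$. So $H(C,d_{f_s})$ is finitely generated in each total degree, and the claim follows from (3.0.1).

Consequently
$$
\dim_\BK\LG^q_{f_s}[h,p]\ \le\ \dim H^q(C)/sH^q(C)\ \le\ \dim H^q(C/sC),
$$
and the last number is given by Theorem 4.2(ii).

It remains to pass from $f_s$ to $f$. The complex $(\TL^{<N},d_f)$ has finite dimensional components, and the matrix entries of $d_f$ are linear forms in the $f_m$ with rational coefficients. The ranks of these matrices are maximal when $f$ is generic. So $\dim\LG^q_f[h,p]\le\dim_\BK\LG^q_{f_s}[h,p]$. \qed

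\pt{4.4.} {\it Proof of Theorem 1(i).} Theorem 4.3 shows that $\LG^q_f=0$ for $q\notin[0,d]$. With (4.1.2) it gives $\ch\LG^0_f\le\ch\Od_d$. Hence $\LG^0_f\cong\Od_d\cong\CY^0_f$, by Lemma 1.5 and Corollary 2.3.

Both algebras are self-dual. For $d\ge2$, Lemma 1.6 identifies $\LG^d_f$ and $\CY^d_f$ with $\Od_d$. For $d=1$ we use (2.2.1) for $\CY_f$, and we must check the extra hypothesis of Lemma 1.6 for $\LG_f$. The $h=1/2$ part of $\LG^0_f$ is spanned by $e^{\pm\nu}$, which do not lie in the sector of $\mathbf 1$. By Proposition 3.6, the sector of $u$ therefore has no vectors of degree $1$ with $h=1/2$. As $G_{(0)}$ and $Q_{(0)}$ preserve sectors, they kill $u$. \qed

\pt{4.5.} {\it Proof of Theorem 1(ii).} Let $N=3$. By 4.4, $\LG_f$ is the tensor product of $\Od_1$ and the exterior algebra on the odd central element $u$. So is $\CY_f$, by (2.2.1).

Let $N=4$. Both algebras are concentrated in degrees $0,1,2$, and their characters agree in degrees $0$ and $2$. Their Euler characteristics agree in each weight and charge [GM, 4.11]. Hence $\ch\LG^1_f=\ch\CY^1_f$. Since $\CY^1_f[0,0]=H^1(\fF,\CO_\fF)=0$, Proposition 1.8 applies. \qed

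\pt{4.6.} {\it Proof of Theorem 1(iv).} Let $f=f_1+f_2$, where $f_a$ involves $N_a$ of the variables. Each summand has its own $N2$-structure [GM, Lemma 5.1.1]. The two currents $J_1,J_2$ define classes in $A^0[1,0]$. They are linearly independent, because
$$
(J_a)_{(1)}J_a=\frac{N_ad}{N}\,\mathbf 1\neq0,\qquad (J_1)_{(1)}J_2=0.
$$
Suppose that $\ch\LG^0_f=\ch\CY^0_f$. Then $A^0=\bigoplus_{N\mid k}\sigma^kI$, by Lemma 1.5. By (1.3.3) and (1.4.1), a vector of charge zero in $\sigma^kI$ has $h\ge|k|d$. So $A^0[1,0]=I[1,0]=\BC J$, a contradiction. \qed

\sect{5. The differential $D$ and the twisted sectors}

For $k\le l$, let $E^{[k,l]}=\bigoplus_{j=k}^l\TL^{(j)}$ with differential $d_f+D$, where $D$ is omitted on the last summand. Thus $\mathrm T_f=H(E^{[0,N-1]})$.

\pt{5.1.} {\it Proof of Theorem 2(i).} We use the resolution of [GM, 4.2--4.6]. Let $\CL^*$ be the total space of the canonical bundle of $\BP^{N-1}$, and put
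$$
\CE=\bigoplus_{j\ge0}\check C(\BC^N-0,\Omega^{ch})^{\BZ_N}e^{j\delta^*},
$$
where the \v Cech complex is taken for the covering by the sets $\{x_i\ne0\}$. This is a double complex with $\partial_1=d_{\check C}+D$ and $\partial_2=d_f$. Its $\partial_1$-cohomology is $H^*(\CL^*,\Omega^{ch})$, on which the $\partial_2$-degree is the degree along the fibres. Its total cohomology is $\CY_f$.

The cohomology of $\Omega^{ch}$ over $\BC^N-0$ sits in degrees $0$ and $N-1$. So the inclusion $\bigoplus_{j\ge0}\TL^{(j)}\subset\CE$ is an isomorphism on $\partial_1$-cohomology in degrees at most $N-2$. Consider
$$
Z=\TL^{(0)}\oplus\dots\oplus\TL^{(N-3)}\oplus\operatorname{Ker}\big(D|_{\TL^{(N-2)}}\big).
$$
It is a double subcomplex both of $\CE$ and of $E^{[0,N-1]}$.

The $\partial_1$-cohomology of $\CE/Z$ is $H^{N-1}(\CL^*,\Omega^{ch})$. If $\zeta$ is a local fibre coordinate, the only generators of negative fibre degree are the modes of $\partial_\zeta$ and $\partial_{d\zeta}$. All of them have positive weight, except for one odd mode of weight zero. So in weight $w$ the fibre degree is at least $-w-1$, and the total degree is at least $d-w$.

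The $\partial_1$-cohomology of $E^{[0,N-1]}/Z$ is a quotient of $\TL^{(N-1)}$. By (3.3.2), in weight $w$ it also lies in total degrees at least $d-w$.

By (3.0.1), neither quotient has cohomology of weight $w$ in degrees below $d-w$. Hence $(\mathrm T^q_f)_w\cong H^q(Z)_w\cong(\CY^q_f)_w$ for $q<d-w$. \qed

\pt{5.2. Lemma.} {\it (i) For $2\le j\le N-2$ the space $\TL^{(j)}_1$ is concentrated in degree $j-1$, so $d_f$ vanishes on it. The space $\TL^{(N-1)}_1$ lies in degrees at least $N-3$.

(ii) For $2\le j\le N-3$ the map $D:\TL^{(j)}_1\to\TL^{(j+1)}_1$ has rank at least $2N(N-1)$.}

{\it Proof.} Item (i) is (3.3.2) with $w=1$. For (ii), take $a\ne b$, put $m=X_a-X_b-\delta$, and consider
$$
y_{ab}=\Big(\partial_{dx_b}'\prod_{k\ne a}\partial_{dx_k}\Big)e^{j\delta^*}
=\pm(\tilde X_b^*)'\prod_{k\ne a}\tilde X_k^*\ e^{m+j\delta^*}.
$$
It has $N$ factors, so it lies in $\TL^{(j)}$. Since $(\delta^*,m)=-1$, it has weight $1$, and
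$$
e^{\delta^*}(z)\,e^{m+j\delta^*}=\pm z^{-1}\big(e^{m+(j+1)\delta^*}+O(z)\big).
$$
The field $\tilde\delta^*(z)=\frac1N\sum\tilde X_k^*(z)$ has no pole on $y_{ab}$. Taking the residue of the product, we find
$$
Dy_{ab}=\pm\frac1N(\tilde X_b^*)'\prod_{k}\tilde X_k^*\ e^{m+(j+1)\delta^*}\ne0.
$$
The $N(N-1)$ pairs $(a,b)$ give vectors in different Fock spaces. The odd operators $Q_{(0)}$ and $G_{(1)}$ preserve each Fock space, the weight, and the image of $D$. By (1.1.1) they cannot both kill $Dy_{ab}$. So the image meets each of these Fock spaces in dimension at least two. \qed

\pt{5.3.} {\it Proof of Theorem 1(iii).} Let $1\le q\le d-2$ and $j=q+1$, so that $2\le j\le N-3$. By Lemma 5.2(i), the subcomplex $E^{[j+1,N-1]}_1\subset E^{[0,N-1]}_1$ lies in degrees greater than $q$. Hence there is an exact sequence
$$
0\to(\mathrm T^q_f)_1\to H^q(E^{[0,j]})_1\to H^{q+1}(E^{[j+1,N-1]})_1,
$$
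whose last term is a space of cocycles with no coboundaries to factor out. Every vector of $\TL^{(j)}_1$ is a cocycle of degree $q$ in $E^{[0,j]}$, and the last map acts on it as $D$. By Lemma 5.2(ii) and Theorem 2(i),
$$
\dim H^q(E^{[0,j]})_1\ge\dim(\CY^q_f)_1+2N(N-1).
\eqno(5.3.1)
$$
Filtering $E^{[0,j]}$ by sectors shows that the left side is at most $\dim(\LG^q_f)_1$. This proves the inequality for $1\le q\le d-2$. As $d\ge3$, this range includes $q=1$, and the case $q=d-1$ follows by applying (D1) to both algebras. \qed

\pt{5.4.} {\it Proof of Theorem 2(ii).} Let $N\ge5$, and suppose that $\mathrm T_f$ and $\CY_f$ have the same graded dimensions. The operator $\sigma$ is bijective on $\CY_f$, and it maps $H(E^{[k,l]})$ isomorphically onto $H(E^{[k-1,l-1]})$. In both cases it changes the gradings by (1.3.3). So $H(E^{[3-N,2]})$ also has the graded dimensions of $\CY_f$.

By (3.5.2) and Lemma 5.2(i), the quotient $E^{[3-N,-1]}$ of $E^{[3-N,2]}$ has no weight one cohomology in degrees at most $1$. Hence $H^1(E^{[3-N,2]})_1\cong H^1(E^{[0,2]})_1$. This contradicts (5.3.1) with $q=1$.

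Now let $N\le4$ and let $f$ be generic. Filtering $E^{[0,N-1]}$ by sectors gives a spectral sequence of $N2$-modules from $\LG_f$ to $\mathrm T_f$. By Theorem 1(ii) it suffices to show that it degenerates. By Proposition 3.4 we may replace $E^{[0,N-1]}$ with $\BB$, with differential $d_f+d_g+D$ and with $D$ omitted on the sector $N-1$.

By Lemma 1.5, $\LG^0_f$ is spanned by the classes of the vectors $\sigma^kv$, $v\in\CU\mathbf 1\subset\BB$. These vectors are killed by every $S_\alpha$. So all differentials vanish in degree $0$, which settles $N=3$. For $N=4$, a non-zero differential from degree $1$ to degree $2$ would make some $I_k$ a subquotient of $\LG^1_f$. Applying $\sigma^{-k}$, we would get $\LG^1_f[0,0]\ne0$, contrary to 4.5. \qed

\sect{References}

\begingroup\parindent=0pt\parskip=3pt

[AMP] P.~Aspinwall, I.~Melnikov, M.~R.~Plesser, (0,2) elephants, arXiv:1008.2156.

[Be] A.~Beauville, Vari\'et\'es k\"ahl\'eriennes dont la premi\`ere classe de Chern est nulle, {\it J. Diff. Geom.} {\bf 18} (1983), 755--782.

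[B1] L.~Borisov, Vertex algebras and mirror symmetry, {\it Comm. Math. Phys.} {\bf 215} (2001), 517--557.

[B2] L.~Borisov, Berglund-H\"ubsch mirror symmetry via vertex algebras, {\it Comm. Math. Phys.} {\bf 320} (2013), 73--99.

[BK] L.~Borisov, R.~Kaufmann, On CY-LG correspondence for (0,2) toric models, {\it Adv. Math.} {\bf 230} (2012), 531--551.

[BL] L.~Borisov, A.~Libgober, Elliptic genera of toric varieties and applications to mirror symmetry, {\it Invent. Math.} {\bf 140} (2000), 453--485.

[Bo] E.~Bouaziz, Spectral flow equivariance for Calabi-Yau sigma models, arXiv:2407.02152.

[BFK] W.~Boucher, D.~Friedan, A.~Kent, Determinant formulae and unitarity for the $N=2$ superconformal algebras in two dimensions or exact results on string compactification, {\it Phys. Lett.} {\bf B172} (1986), 316--322.

[CR] A.~Chiodo, Y.~Ruan, LG/CY correspondence: the state space isomorphism, {\it Adv. Math.} {\bf 227} (2011), 2157--2188.

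[D] C.~Dong, Vertex algebras associated with even lattices, {\it J. Algebra} {\bf 161} (1993), 245--265.

[ET] T.~Eguchi, A.~Taormina, Unitary representations of the $N=4$ superconformal algebra, {\it Phys. Lett.} {\bf B196} (1987), 75--81.

[GM] V.~Gorbounov, F.~Malikov, Vertex algebras and the Landau-Ginzburg/Calabi-Yau correspondence, {\it Mosc. Math. J.} {\bf 4} (2004), 729--779; arXiv:math/0308114.

[KaW] V.~Kac, M.~Wakimoto, Quantum reduction and representation theory of superconformal algebras, {\it Adv. Math.} {\bf 185} (2004), 400--458.

[KW] S.~Kachru, E.~Witten, Computing the complete massless spectrum of a Landau-Ginzburg orbifold, {\it Nucl. Phys.} {\bf B407} (1993), 637--666.

[Li] H.~Li, Symmetric invariant bilinear forms on vertex operator algebras, {\it J. Pure Appl. Algebra} {\bf 96} (1994), 279--297.

[Lib] A.~Libgober, Elliptic genus of phases of $N=2$ theories, {\it Comm. Math. Phys.} {\bf 340} (2015), 939--958.

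[LS] A.~Linshaw, B.~Song, The global sections of chiral de Rham complexes on compact Ricci-flat K\"ahler manifolds II, {\it Comm. Math. Phys.} {\bf 399} (2023); arXiv:2109.08338.

[MS1] F.~Malikov, V.~Schechtman, Chiral Poincar\'e duality, {\it Math. Res. Lett.} {\bf 6} (1999), 533--546.

[MS2] F.~Malikov, V.~Schechtman, Deformations of vertex algebras, quantum cohomology of toric varieties, and elliptic genus, {\it Comm. Math. Phys.} {\bf 234} (2003), 77--100.

[MSV] F.~Malikov, V.~Schechtman, A.~Vaintrob, Chiral de Rham complex, {\it Comm. Math. Phys.} {\bf 204} (1999), 439--473.

[O] S.~Odake, Extension of $N=2$ superconformal algebra and Calabi-Yau compactification, {\it Mod. Phys. Lett.} {\bf A4} (1989), 557--568.

[Sch] N.~Scheithauer, Vertex algebras, Lie algebras, and superstrings, {\it J. Algebra} {\bf 200} (1998), 363--403.

[S] B.~Song, Chiral Hodge cohomology and Mathieu moonshine, arXiv:1705.04060.

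[W] K.~Wendland, Hodge-elliptic genera and how they govern K3 theories, {\it Comm. Math. Phys.} {\bf 368} (2019), 187--221.

\endgroup

\end{document}
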